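\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Dcal{\mathcal{D}}
\def\Ecal{\mathcal{E}}
\def\Hcal{\mathcal{H}}
\def\Ncal{\mathcal{N}}
\def\Tcal{\mathcal{T}}
\def\Ebb{\mathbb{E}}
\def\Pbb{\mathbb{P}}
\def\Rbb{\mathbb{R}}
\def\hf{\mathfrak{h}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lg}{Lg}
\let\epsilon\varepsilon
\let\phi\varphi

\title{Exact moduli of continuity for stochastic heat equations\\ on p.c.f. fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

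\begin{document}
\maketitle

\begin{abstract}
We consider the equation $du=Lu\,dt+(1-L)^{-\alpha/2}dW$ on a connected p.c.f. self-similar set with a regular harmonic structure. For every real $\alpha$ for which the solution is function-valued, we find its exact modulus of continuity in time and in space. This includes the two critical values of $\alpha$, where an extra logarithmic factor appears. The lower bounds hold simultaneously at all positive times and in all open sets. In particular we prove a conjecture of Hambly and Yang and show that their conjectured exponent is optimal. We also compute pointwise H\"older exponents. Beyond the spatial critical value these can depend on the point: the solution is exactly Lipschitz at junctions, while its exponent at a typical point involves a Lyapunov exponent of the harmonic structure.
\end{abstract}

\section{Introduction}

On the unit interval, the heat equation forced by space-time white noise has a solution which is H\"older continuous of every order below $\frac14$ in time and below $\frac12$ in space \cite{walsh}. Smoothing the noise in space raises these exponents until they reach the ceilings $\frac12$ and $1$. This paper describes exactly what happens when the interval is replaced by a finitely ramified fractal.

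The spaces in question are the post-critically finite self-similar (p.c.f.s.s.) sets with regular harmonic structures, such as the Sierpinski gasket and the Vicsek set. Each carries a Laplacian $L$, a resistance metric $R$ and a spectral dimension $d_s\in[1,2)$. Hambly and Yang \cite{HY18} studied the heat equation on these sets with noise $(1-L)^{-\alpha/2}\dot W$, $\alpha\ge0$. Their main result \cite[Theorem 5.6]{HY18} gives H\"older continuity of every order below $\frac12$ in space, and joint H\"older continuity of every order below
\[
\tfrac12\min\left\{1,\ \max\left\{1-\tfrac{d_s}2,\ 1-d_s+\alpha\right\}\right\}.
\]
They conjectured \cite[Remark 5.9]{HY18} that the true joint exponent is $\frac12\min\{1,1-\frac{d_s}2+\alpha\}$.

Several later works are close to ours. Equations with multiplicative noise on fractals are treated in \cite{HY26,BCHOTW}. For the parabolic Anderson model on unbounded spaces with sub-Gaussian heat kernels, Baudoin, Chen, Chen and Kj\ae rsgaard \cite{BCCK} obtain the conjectured temporal exponent when $0\le\alpha<d_s/2$ (in our normalisation), together with a spatial exponent. For fractional Gaussian fields on the gasket, Baudoin and Lacaux \cite{BL} and Baudoin and Chen \cite{BC} give moduli of continuity. Those of \cite{BC} cover all parameters, with a factor $|\log r|^{3/2}$ at the critical parameter and $|\log r|^{1/2}$ elsewhere. These regularity results are upper bounds on the increments. On bounded $C^2$ Euclidean domains, Hu and Lee \cite{HL} prove exact moduli for the analogue of our equation, in the range below the critical value of $\alpha$.

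We prove matching upper and lower bounds for all $\alpha$. The main difficulty is the spatial lower bound at and above criticality, where the variance of an increment need not be comparable to any function of the distance. We work instead with the electrical currents that the solution sends through junctions between cells. To bound their conditional variances we superpose test functions of many scales, each carrying a unit current through the same junction. Bounding conditional variances by test functions is a standard route to local nondeterminism; see \cite{pitt,HL}. Our test functions are an elementary finite-order substitute for the smooth functions with prescribed jets of Rogers, Strichartz and Teplyaev \cite{RST}. The critical value corresponds to the Sobolev order at which normal derivatives begin to exist \cite{strichartz,CQ}. The use of random matrix products to describe functions near typical points of a fractal goes back to Kusuoka \cite{kusuoka}; see also \cite{PT}.

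The next subsection fixes the setting and states the results. Section \ref{sec:exist} proves estimates on sums of eigenfunctions and constructs the solution. Section \ref{sec:currents} introduces the currents and bounds their conditional variances. The exact moduli are obtained in Section \ref{sec:holder}, and the pointwise exponents in Section \ref{sec:pointwise}.

\subsection{Description of the problem}

Our setting is that of \cite{HY18}, and we refer to \cite{kigami01} for background. Let $(F,(\psi_i)_{i=1}^M)$, $M\ge2$, be a connected p.c.f.s.s. set with finite boundary $F^0$. Fix a regular irreducible harmonic structure on it, with weights $r_i\in(0,1)$. For a word $w=w_1\ldots w_n$ put $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$ and $r_w=r_{w_1}\cdots r_{w_n}$, and call $F_w=\psi_w(F)$ a \emph{cell}. An infinite word $\xi$ is an \emph{address} of the unique point of $\bigcap_nF_{\xi|n}$, where $\xi|n=\xi_1\ldots\xi_n$. Define $d_H$, $d_w$ and $d_s$ by
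\[
\sum_{i=1}^M r_i^{d_H}=1,\qquad d_w=d_H+1,\qquad d_s=\frac{2d_H}{d_w}.
\]
One has $d_H\ge1$ \cite[Remark 2.6]{HY18}. Let $\mu$ be the self-similar probability measure with $\mu(F_w)=r_w^{d_H}$, and let $\Hcal=L^2(F,\mu)$.

The harmonic structure determines a Dirichlet form $(\Ecal,\Dcal)$ with $\Dcal\subset C(F)$, and a resistance metric $R$. All distances in $F$ are measured with $R$. Let $\Dcal_0$ consist of the functions in $\Dcal$ that vanish on $F^0$. The generators of $(\Ecal,\Dcal)$ and $(\Ecal,\Dcal_0)$ are the Neumann and Dirichlet Laplacians $L_N$ and $L_D$. Fix $b\in\{N,D\}$ and write $L=L_b$. Put $F^{(N)}=F$ and $F^{(D)}=F\setminus F^0$.

For $\alpha\in\Rbb$ and a cylindrical Wiener process $W$ on $\Hcal$, we study the mild solution of
\begin{equation}\label{SPDE}
du(t)=Lu(t)\,dt+(1-L)^{-\alpha/2}dW(t),\qquad u(0)=0 .
\end{equation}
Its regularity is governed by
\[
\theta=1-\frac{d_s}2+\alpha,\qquad H=\frac{\theta d_w}2=\frac{1+\alpha d_w}2 .
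\]
Thus $H=1$ when $\alpha=1-d_s/2$, and $\theta=1$ when $\alpha=d_s/2$. With $\Lg(r)=\log(2+1/r)$, let
\[
\omega_1(h)=\begin{cases}h^{\theta/2}\Lg(h)^{1/2},&0<\theta<1,\\ h^{1/2}\Lg(h),&\theta=1,\\ h^{1/2}\Lg(h)^{1/2},&\theta>1,\end{cases}
\qquad
\omega_2(r)=\begin{cases}r^{H}\Lg(r)^{1/2},&0<H<1,\\ r\Lg(r),&H=1,\\ r,&H>1,\end{cases}
\]
and $\omega_1(0)=\omega_2(0)=0$.

\begin{thm}[Exact moduli]\label{main}
Equation \eqref{SPDE} has an $\Hcal$-valued solution if and only if $\alpha>d_s/2-1$. In that case the solution has a jointly continuous version $u$ for which the following hold almost surely.
\begin{enumerate}
\item For every $T>0$ there is $J<\infty$ such that, for all $s,t\in[0,T]$ and $x,y\in F$,
\[
|u(t,x)-u(s,y)|\le J\big(\omega_1(|t-s|)+\omega_2(R(x,y))\big).
\]
\item For every $x\in F^{(b)}$ and every compact interval $Q\subset[0,\infty)$ of positive length,
\[
\liminf_{h\downarrow0}\ \sup_{s,t\in Q,\ |t-s|\le h}\frac{|u(t,x)-u(s,x)|}{\omega_1(h)}>0 .
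\]
\item For every $t>0$ and every non-empty open set $U\subseteq F$,
\[
\liminf_{r\downarrow0}\ \sup_{x,y\in U,\ R(x,y)\le r}\frac{|u(t,x)-u(t,y)|}{\omega_2(r)}>0 .
\]
\end{enumerate}
If moreover $\alpha\le1-d_s/2$, then for each $T>0$ there is a non-random $\kappa\in(0,\infty)$ such that almost surely
\begin{equation}\label{limit}
\lim_{\epsilon\downarrow0}\ \sup_{\substack{s,t\in[0,T],\ x,y\in F\\0<|t-s|+R(x,y)\le\epsilon}}\frac{|u(t,x)-u(s,y)|}{\omega_1(|t-s|)+\omega_2(R(x,y))}=\kappa .
\end{equation}
\end{thm}

So the optimal H\"older exponents are $\frac12(\theta\wedge1)$ in time and $H\wedge1$ in space. Since $H\ge\theta$, the optimal joint exponent is $\frac12(\theta\wedge1)$, as Hambly and Yang conjectured.

To describe the behaviour at individual points, write $\osc_Af=\sup_Af-\inf_Af$. For a continuous function $f$ on a metric space, the \emph{pointwise exponent} of $f$ at $x$ is
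\[
\hf(f,x)=\liminf_{r\downarrow0}\frac{\log\osc_{B(x,r)}f}{\log r}\in[0,\infty].
\]
No polynomial or harmonic part is subtracted in this definition. A \emph{junction} is a point of $F_{vi}\cap F_{vi'}$, where $v$ is a word and $i\ne i'$ are letters. For a word $w$ let
\[
a_w=\sup\{\osc_{F_w}g:\ g\text{ harmonic},\ \osc_Fg\le1\}.
\]
This is the norm of the harmonic extension matrix of $w$ acting modulo constants, and $a_{vw}\le a_va_w$. Let the letters of $\xi$ be i.i.d., with every letter having positive probability. The law $\nu$ of the point with address $\xi$ is called a \emph{self-similar measure}. By the subadditive ergodic theorem \cite{kingman}, almost surely
\begin{equation}\label{gamma}
\lim_{n\to\infty}\frac{\log a_{\xi|n}}{\log r_{\xi|n}}=\lim_{n\to\infty}\frac{\Ebb\log a_{\xi|n}}{\Ebb\log r_{\xi|n}}=:\gamma_\nu ,
\end{equation}
where $\gamma_\nu=\infty$ if some $a_w$ vanishes.

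\begin{thm}[Pointwise exponents]\label{main2}
Let $\alpha>d_s/2-1$.
\begin{enumerate}
\item Almost surely, for all $t>0$, we have $\hf(u(\cdot,x),t)=\frac12(\theta\wedge1)$ for every $x\in F^{(b)}$, and $H\wedge1\le\hf(u(t,\cdot),x)\le H$ for every $x\in F$.
\item For each $t>0$, almost surely $\hf(u(t,\cdot),z)=H\wedge1$ at every junction $z$.
\item For each $t>0$ and each self-similar measure $\nu$, almost surely
\[
\hf(u(t,\cdot),x)=\min\{H,d_w,\gamma_\nu\}\quad\text{for $\nu$-almost every }x.
\]
Moreover $\gamma_\mu\ge d_w/2$.
\end{enumerate}
\end{thm}

In particular, if $d_H>1$ then the spatial exponent is the same at all points if and only if $\alpha\le1-d_s/2$. We do not determine the value of $\kappa$, nor the full multifractal spectrum.

\begin{exmp}
\begin{enumerate}
\item (Interval.) Here $d_w=2$, $H=\theta=\frac12+\alpha$ and $\gamma_\nu=1$. The two critical values coincide at $\alpha=\frac12$, where the exact modulus is $h^{1/2}\log(1/h)+r\log(1/r)$.
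\item (Sierpinski gasket.) Here $d_s=2\log3/\log5$ and $d_w\approx3.15$. The solution exists for $\alpha>-0.317\ldots$, and the spatial and temporal critical values are $0.317\ldots$ and $0.682\ldots$. Modulo constants, each harmonic extension matrix has eigenvalues $\frac35$ and $\frac15$. Taking determinants gives $\gamma_\mu\le\frac{\log(25/3)}{2\log(5/3)}$. Hence for large $\alpha$ the exponent is $1$ at junctions and lies between $1.57$ and $2.08$ at $\mu$-almost every point.
\item (Vicsek set.) There are cells on which all harmonic functions are constant, so $\gamma_\mu=\infty$. The exponent at $\mu$-almost every point is $H\wedge d_w$.
\end{enumerate}
\end{exmp}

\section{Existence}\label{sec:exist}

The letters $c,C$ denote positive constants that may change from line to line. They may depend on the fractal, on $b$ and $\alpha$, and on parameters that have been fixed, such as $T$. We write $\asymp$ for comparability up to such constants. The letter $J$ denotes an almost surely finite random variable.

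\subsection{Partitions and harmonic interpolation}

We recall some standard facts from \cite[Sections 1.3, 3.2, 3.3]{kigami01} and \cite[Section 3.1]{HY18}. Let $\Lambda_0$ contain only the empty word. For $n\ge1$ let $\Lambda_n$ be the set of words $w=w_1\ldots w_m$ with $r_w\le2^{-n}<r_{w_1\ldots w_{m-1}}$. Every infinite word has exactly one prefix in $\Lambda_n$. The cells $F_w$ with $w\in\Lambda_n$ are called \emph{$n$-cells}. Each has measure $\asymp2^{-nd_H}$ and diameter at most $C2^{-n}$. There are $\asymp2^{nd_H}$ of them, and at most $C$ of them contain any given point.

The sets $V_n=\bigcup_{w\in\Lambda_n}\psi_w(F^0)$ increase with $n$, and $F_w\cap V_n=\psi_w(F^0)$ for $w\in\Lambda_n$. For any word $w$ we have $F_w\cap F^0\subseteq\psi_w(F^0)$. If neither of $v,w$ is a prefix of the other, then $F_v\cap F_w\subseteq\psi_w(F^0)$.

Put $\Ecal_w(f,g)=r_w^{-1}\Ecal(f\circ\psi_w,g\circ\psi_w)$. Then $\Ecal=\sum_{w\in\Lambda_n}\Ecal_w$, and a continuous $f$ lies in $\Dcal$ if and only if $f\circ\psi_w\in\Dcal$ for all $w\in\Lambda_n$. The same holds for the words of a fixed length in place of $\Lambda_n$. Also
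\begin{equation}\label{res}
|f(x)-f(y)|^2\le R(x,y)\,\Ecal(f,f),\qquad f\in\Dcal .
\end{equation}
A function in $\Dcal$ is \emph{harmonic} if it is $\Ecal$-orthogonal to $\Dcal_0$. We say that $f$ is harmonic on $F_w$ if $f\circ\psi_w$ is harmonic. In that case $\Ecal_w(f,g)$ depends only on the values of $f$ and $g$ on $\psi_w(F^0)$, and
\begin{equation}\label{harm}
|\Ecal_w(f,g)|\le Cr_w^{-1}\,\osc_{F_w}f\,\osc_{F_w}g .
\end{equation}

For $f\in C(F)$, let $P_nf$ be the function that agrees with $f$ on $V_n$ and is harmonic on every $n$-cell. By the maximum principle $\|P_nf\|_\infty=\max_{V_n}|f|$, and $P_nf\to f$ uniformly. We have $P_nf=\sum_{z\in V_n}f(z)e_{z,n}$, where the \emph{tent function} $e_{z,n}$ is the interpolation of the indicator of $z$. It takes values in $[0,1]$, is supported on the $n$-cells containing $z$, and satisfies $\int e_{z,n}\,d\mu\asymp2^{-nd_H}$.

We also use \cite[Theorem 4.1]{kigami12}. It states that for a non-empty finite set $V\subset F$, the space $\{f\in\Dcal:f|_V=0\}$ with inner product $\Ecal$ has a symmetric reproducing kernel $G_V$, and that
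\begin{equation}\label{green}
|G_V(x,z)-G_V(y,z)|\le R(x,y).
\end{equation}
This estimate plays a similar role in \cite{HY18,BC}. Write $\Lip(f)$ for the Lipschitz constant of $f$.

\begin{lem}\label{interp}
For $f\in C(F)$ we have $\Lip(P_nf)\le C2^n\|f\|_\infty$. If $f\in\Dcal(L)$ and $Lf$ is bounded, then
\[
\|f-P_nf\|_\infty\le C2^{-nd_w}\|Lf\|_\infty,\qquad \Lip(f-P_nf)\le C2^{-nd_H}\|Lf\|_\infty .
\]
\end{lem}

\begin{proof}
Fix $x,y$ and let $g=G_{\{y\}}(x,\cdot)$. Then $\|g\|_\infty\le R(x,y)$ by \eqref{green}. So \eqref{harm} gives
\[
|e_{z,n}(x)-e_{z,n}(y)|=|\Ecal(e_{z,n},g)|\le C2^nR(x,y).
\]
At most $2|F^0|$ of the functions $e_{z,n}$ are non-zero at $x$ or at $y$, and the first claim follows.

The function $G_{V_n}(x,\cdot)$ is supported in an $n$-cell containing $x$, because its restriction to such a cell, extended by zero, has the same reproducing property. It is bounded by $C2^{-n}$ by \eqref{green}. It lies in $\Dcal_0$ and is $\Ecal$-orthogonal to $P_nf$, so
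\[
(f-P_nf)(x)=\Ecal(f,G_{V_n}(x,\cdot))=-\int G_{V_n}(x,z)Lf(z)\,\mu(dz).
\]
Both remaining claims follow, using \eqref{green} and the fact that an $n$-cell has measure at most $2^{-nd_H}$.
\end{proof}

\subsection{Spectral theory of Laplacians}

The operator $-L$ has an orthonormal basis of continuous eigenfunctions $\phi_k$, with eigenvalues $0\le\lambda_k\to\infty$ \cite[Chapter 4]{kigami01}. Estimating these eigenfunctions one at a time is wasteful, so we group them into the blocks
\[
I_n=\{k:\ 2^{nd_w}\le1+\lambda_k<2^{(n+1)d_w}\},\qquad n\ge0.
\]

\begin{prop}\label{blocks}
For all $m,n\ge0$ and $x,y\in F$,
\begin{align}
\sum_{k\in I_n}\phi_k(x)^2&\le C2^{nd_H},\label{b1}\\
\sum_{k\in I_n}(\phi_k(x)-\phi_k(y))^2&\le C2^{nd_H}\big(1\wedge2^nR(x,y)\big)^2,\label{b2}\\
\sum_{k\in I_n}(\phi_k(x)-P_m\phi_k(x))^2&\le C2^{nd_H}\big(1\wedge2^{(n-m)d_w}\big)^2.\label{b3}
\end{align}
There is an integer $K$ such that, for every compact $A\subseteq F^{(b)}$ and all sufficiently large $n$,
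\begin{equation}\label{b4}
\sum_{|j-n|\le K}\sum_{k\in I_j}\phi_k(x)^2\ge c2^{nd_H}\qquad\text{for all }x\in A .
\end{equation}
\end{prop}

\begin{proof}
Averaging \eqref{res} over $y$ in an $n$-cell containing $x$ gives
\begin{equation}\label{nash}
\|f\|_\infty^2\le C\big(2^{nd_H}\|f\|_\mu^2+2^{-n}\Ecal(f,f)\big),\qquad f\in\Dcal .
\end{equation}
Let $f$ be a unit vector in the span of $\{\phi_k:k\in I_n\}$. Applying \eqref{nash} to $f$ and to $Lf$ gives $\|f\|_\infty\le C2^{nd_H/2}$ and $\|Lf\|_\infty\le C2^{nd_w}2^{nd_H/2}$. Lemma \ref{interp} then gives
\[
\Lip(f)\le C2^n2^{nd_H/2},\qquad\|f-P_mf\|_\infty\le C2^{(n-m)d_w}2^{nd_H/2}.
\]
For any linear functional $\ell$, the supremum of $\ell(f)^2$ over such $f$ is $\sum_{k\in I_n}\ell(\phi_k)^2$. This proves \eqref{b1}--\eqref{b3}.

For \eqref{b4}, let $F_w$ be an $n$-cell containing $x$, and put $e=\sum_{z\in\psi_w(F^0)}e_{z,n}$. Then $e=1$ on $F_w$, $\|e\|_\mu^2\le C2^{-nd_H}$ and $\Ecal(e,e)\le C2^n$. If $b=D$, then $e\in\Dcal_0$ once $n$ is large, uniformly in $x\in A$. By \eqref{nash} the eigenfunction expansion of $e$ converges uniformly, so
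\[
1=\sum_k\langle e,\phi_k\rangle_\mu\phi_k(x).
\]
By Cauchy--Schwarz and \eqref{b1}, the blocks $I_j$ with $j<n-K$ contribute at most $C2^{-Kd_H/2}$ in absolute value. Since $\sum_k(1+\lambda_k)\langle e,\phi_k\rangle_\mu^2\le C2^n$, the blocks with $j>n+K$ contribute at most
\[
C2^{n/2}\Big(\sum_{j>n+K}2^{-jd_w}2^{jd_H}\Big)^{1/2}\le C2^{-K/2}.
\]
For large $K$ the remaining blocks therefore contribute at least $\frac12$. Applying Cauchy--Schwarz to them gives \eqref{b4}.
\end{proof}

\subsection{Existence of solution}

Let $B^k=\langle W,\phi_k\rangle_\mu$. These are independent Brownian motions. In eigenfunction coordinates, the mild solution of \eqref{SPDE} is
\begin{equation}\label{series}
u(t,x)=\sum_k(1+\lambda_k)^{-\alpha/2}X^k_t\phi_k(x),\qquad X^k_t=\int_0^te^{-\lambda_k(t-s)}dB^k_s .
\end{equation}
Let $\tau_k(t)=\Ebb[(X^k_t)^2]=\int_0^te^{-2\lambda_ks}ds$. Direct computation gives $\Ebb[(X^k_t-X^k_s)^2]\le2\tau_k(|t-s|)$. Since $(1+\alpha)d_w=2H+d_H$, we also have
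\begin{equation}\label{coef}
(1+\lambda_k)^{-\alpha}\tau_k(t)\asymp2^{-n(2H+d_H)}\big(1\wedge2^{nd_w}t\big),\qquad k\in I_n,\ t\in[0,T].
\end{equation}
For $H>0$ define
\[
\sigma_1(h)^2=\sum_{n\ge0}2^{-2nH}\big(1\wedge2^{nd_w}h\big),\qquad\sigma_2(r)^2=\sum_{n\ge0}2^{-2nH}\big(1\wedge2^nr\big)^2 .
\]
On bounded intervals, $\sigma_1(h)^2$ is comparable to $h^\theta$, $h\Lg(h)$ or $h$ according as $\theta<1$, $\theta=1$ or $\theta>1$. Similarly $\sigma_2(r)^2$ is comparable to $r^{2H}$, $r^2\Lg(r)$ or $r^2$ according as $H<1$, $H=1$ or $H>1$. Hence
\begin{equation}\label{sigom}
\sigma_1\Lg^{1/2}\asymp\omega_1\quad\text{for all }H>0,\qquad\sigma_2\Lg^{1/2}\asymp\omega_2\quad\text{for }0<H\le1 .
\end{equation}

\begin{thm}[Existence]\label{exist}
If $H\le0$ and $t>0$, then almost surely the coefficients in \eqref{series} are not square-summable. If $H>0$, then \eqref{series} converges in $L^2(\Pbb)$ at every $(t,x)$ and has a continuous version. This version is a version of the mild solution, and for all $s,t\in[0,T]$ and $x,y\in F$ it satisfies
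\begin{equation}\label{dudley}
|u(t,x)-u(s,y)|\le J\Big(\omega_1(|t-s|)+\sigma_2(R(x,y))\Lg(R(x,y))^{1/2}\Big).
\end{equation}
\end{thm}

\begin{proof}
Integrating \eqref{b4} over a compact set of positive measure gives $\sum_{|j-n|\le K}|I_j|\ge c2^{nd_H}$ for large $n$. If $H\le0$, then \eqref{coef} shows that $\sum_k(1+\lambda_k)^{-\alpha}\tau_k(t)=\infty$. A sum of squares of independent centred Gaussian variables that has infinite mean is almost surely infinite, which proves the first claim.

Let $H>0$. By \eqref{b1} and \eqref{coef}, the series converges in $L^2(\Pbb)$, uniformly in $x$. Using also \eqref{b2},
\[
\big(\Ebb[(u(t,x)-u(s,y))^2]\big)^{1/2}\le C\big(\sigma_1(|t-s|)+\sigma_2(R(x,y))\big).
\]
So the covering numbers of $[0,T]\times F$ in the canonical pseudometric $\delta$ of $u$ grow at most polynomially. By Dudley's theorem \cite[Theorem 2.1]{dudley}, a centred Gaussian process with this property has a version whose increments are all bounded by $J\delta\Lg(\delta)^{1/2}$. The function $\delta\mapsto\delta\Lg(\delta)^{1/2}$ is increasing and subadditive, so \eqref{dudley} follows from \eqref{sigom}.

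Continuous versions for different $T$ agree almost surely on their common domain. By Fubini's theorem, the partial sums of \eqref{series} converge to $u(t,\cdot)$ in $L^2(\Pbb;\Hcal)$. This identifies $u(t,\cdot)$ with the mild solution.
\end{proof}

From now on $H>0$, $u$ is the continuous version, and $u(t)=u(t,\cdot)$.

\section{Currents through junctions}\label{sec:currents}

Fix an integer $q\ge\max\{1,1+\alpha\}$. For $f\in\Dcal(L^q)$ put $\|f\|_*=\|(1-L)^{(1+\alpha)/2}f\|_\mu$, and let $\langle\cdot,\cdot\rangle_*$ be the corresponding inner product. Our spatial lower bounds all rest on the following inequality.

\begin{lem}\label{CM}
Let $t_0>0$. For every $t\ge t_0$, every finite linear combination $\ell$ of point evaluations, and every non-zero $f\in\Dcal(L^q)$,
\[
\Var\ell(u(t))\ge c\,\ell(f)^2/\|f\|_*^2 .
\]
\end{lem}

\begin{proof}
Since $\tau_k(t)\ge\tau_k(t_0)\ge c(1+\lambda_k)^{-1}$, the variance is at least $c\sum_k(1+\lambda_k)^{-1-\alpha}\ell(\phi_k)^2$. By \eqref{nash} we have $\ell(f)=\sum_k\langle f,\phi_k\rangle_\mu\ell(\phi_k)$. Now apply Cauchy--Schwarz.
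\end{proof}

\subsection{Test functions}

\begin{defn}
Let $\Tcal_0=\Hcal$. Let $\Tcal_{j+1}$ be the set of $f\in\Dcal_0$ for which there is $\chi\in\Tcal_j$ with $\Ecal(f,g)=\langle\chi,g\rangle_\mu$ for all $g\in\Dcal$.
\end{defn}

The space $\Tcal_j$ is contained in $\Dcal(L_N^j)\cap\Dcal(L_D^j)$, and for $j\ge1$ the two Laplacians agree on it. It consists of those $f\in\Dcal(L_N^j)$ for which $(1-L_N)^if$ vanishes on $F^0$ for $0\le i<j$.

For a function $f$ and a word $w$, let $f^w$ equal $f\circ\psi_w^{-1}$ on $F_w$ and $0$ elsewhere. Then $\|f^w\|_\mu=r_w^{d_H/2}\|f\|_\mu$. If $f\in\Dcal_0$, then $f^w\in\Dcal_0$ and $\Ecal(f^w,g)=r_w^{-1}\Ecal(f,g\circ\psi_w)$ for all $g\in\Dcal$. By induction on $j\ge1$,
\begin{equation}\label{scale}
f\in\Tcal_j\quad\Longrightarrow\quad f^w\in\Tcal_j\ \text{ and }\ Lf^w=r_w^{-d_w}(Lf)^w .
\end{equation}

\begin{lem}\label{dense}
The space $\Tcal_q$ is dense in $\Hcal$.
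\end{lem}

\begin{proof}
Let $g\in\Hcal$ be orthogonal to $\Tcal_q$. On $\Dcal(L_N^q)$, the functional $\langle\cdot,g\rangle_\mu$ vanishes on the common kernel of the finitely many functionals that define $\Tcal_q$. So there are numbers $c_{i,p}$ with
\[
\langle f,g\rangle_\mu=\sum_{0\le i<q}\sum_{p\in F^0}c_{i,p}\big((1-L_N)^if\big)(p),\qquad f\in\Dcal(L_N^q).
\]
Suppose that some $c_{i,p}$ is non-zero, and take $i$ maximal with this property. Replace $f$ by $(1-L_N)^{-i}f$. By \eqref{nash}, the operator $(1-L_N)^{-1}$ is bounded from $\Hcal$ to $C(F)$, so we obtain
\[
\Big|\sum_{p\in F^0}c_{i,p}f(p)\Big|\le C\|f\|_\mu .
\]
This extends to all $f\in\Dcal$, since $\Dcal(L_N^q)$ is dense in $\Dcal$ for the form norm. Taking $f=e_{p,n}$ and letting $n\to\infty$ gives $c_{i,p}=0$ for every $p$, a contradiction. So all the $c_{i,p}$ vanish, and $g=0$.
\end{proof}

The next lemma provides functions that carry a unit current between a boundary point of a cell and a smooth distribution of charge inside the cell.

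\begin{lem}\label{source}
For every word $w$ and every $z\in\psi_w(F^0)$ there are $\Phi_{w,z}\in\Dcal_0$ and $\chi_{w,z}\in\Tcal_q$, both vanishing outside $F_w\setminus\psi_w(F^0)$, such that
\begin{equation}\label{src}
\Ecal(\Phi_{w,z},g)=\langle\chi_{w,z},g\rangle_\mu-g(z),\qquad g\in\Dcal .
\end{equation}
They satisfy
\[
\|\Phi_{w,z}\|_\mu\le Cr_w^{1+d_H/2},\qquad\|\chi_{w,z}\|_\infty\le Cr_w^{-d_H},\qquad\|L^q\chi_{w,z}\|_\mu\le Cr_w^{-qd_w-d_H/2}.
\]
\end{lem}

\begin{proof}
The harmonic functions $e_{p,0}$, $p\in F^0$, are linearly independent in $\Hcal$. By Lemma \ref{dense} we can therefore choose $\chi_p\in\Tcal_q$ with $\langle\chi_p,e_{p',0}\rangle_\mu=\delta_{pp'}$ for all $p,p'\in F^0$. Let $\Phi_p=(-L_D)^{-1}\chi_p\in\Dcal_0$. For $g\in\Dcal$,
\[
\Ecal(\Phi_p,g)=\Ecal(\Phi_p,g-P_0g)=\langle\chi_p,g-P_0g\rangle_\mu=\langle\chi_p,g\rangle_\mu-g(p).
\]
For $z=\psi_w(p)$, take $\Phi_{w,z}=r_w\Phi_p^w$ and $\chi_{w,z}=r_w^{-d_H}\chi_p^w$. The claims follow by scaling and \eqref{scale}.
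\end{proof}

\subsection{Conditional variances}

Since $F$ is connected, for each word $v$ we may choose letters $i\ne i'$ and a junction $z\in F_{vi}\cap F_{vi'}$. Fix such a choice for every $v$. If $2^{-n}<r_v$, then $F_{vi}$ and $F_{vi'}$ are unions of $n$-cells, and $z\in V_n$.

\begin{defn}
For $2^{-n}<r_v$ and $g\in C(F)$, the \emph{current} of $g$ at level $n$ through the junction of $v$ is
\[
\ell_{v,n}(g)=\Ecal_{vi}(P_ng,e_{z,n}).
\]
\end{defn}

This is a discrete normal derivative. It is a finite linear combination of the values of $g$ at points of $F_v$, and it equals $\Ecal_{vi}(g,e_{z,n})$ when $g\in\Dcal$. By \eqref{harm},
\begin{equation}\label{cur1}
|\ell_{v,n}(g)|\le C2^n\max\{\osc_{F_w}g:\ w\in\Lambda_n,\ z\in F_w\subseteq F_v\}.
\end{equation}
Since $P_ne_{z,n+1}=e_{z,n}$, we have $\ell_{v,n+1}(P_ng)=\ell_{v,n}(g)$. Hence
\begin{equation}\label{cur2}
|\ell_{v,n+1}(g)-\ell_{v,n}(g)|\le C2^n\|g-P_ng\|_\infty .
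\end{equation}

\begin{lem}\label{dipole}
There is an integer $n_1$, with $2^{-n_1}\le\min_ir_i$, such that the following holds. Whenever $2^{-j}<r_v$, there is $f_{v,j}\in\Tcal_{q+1}$ vanishing outside $F_v\setminus\psi_v(F^0)$ such that
\begin{align}
\ell_{v,n}(f_{v,j})&\ge\tfrac12&&\text{for all }n\ge j+n_1,\label{d1}\\
\|(1-L)^sf_{v,j}\|_\mu&\le C2^{j(sd_w-1-d_H/2)}&&\text{for }0\le s\le q+1.\label{d2}
\end{align}
\end{lem}

\begin{proof}
Choose $w,w'\in\Lambda_j$ extending $vi$ and $vi'$ respectively, with $z\in F_w\cap F_{w'}$. Put
\[
f_{v,j}=\Phi_{w',z}-\Phi_{w,z}.
\]
The terms $g(z)$ in \eqref{src} cancel, so $f_{v,j}\in\Tcal_{q+1}$ and $-Lf_{v,j}=\chi_{w',z}-\chi_{w,z}$. The bounds of Lemma \ref{source} give \eqref{d2} for $s=0$ and $s=q+1$. H\"older's inequality for the eigenfunction expansion gives it for intermediate $s$.

The function $\Phi_{w',z}$ vanishes on $F_{vi}$, and $\Phi_{w,z}$ vanishes outside $F_{vi}\setminus\psi_{vi}(F^0)$. Therefore
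\[
\ell_{v,n}(f_{v,j})=-\Ecal(\Phi_{w,z},e_{z,n})=1-\langle\chi_{w,z},e_{z,n}\rangle_\mu\ge1-C2^{(j-n)d_H}.
\]
This proves \eqref{d1} if $n_1$ is large enough.
\end{proof}

For $m\le n$ put
\[
s_{m,n}^2=\sum_{j=m}^n2^{2j(1-H)}.
\]

\begin{prop}\label{slnd}
Let $t_0>0$. For all $t\ge t_0$, $n\ge m+2n_1$ and $v\in\Lambda_m$,
\[
\Var\Big(\ell_{v,n}(u(t))\ \Big|\ \ell_{v',n}(u(t)),\ v'\in\Lambda_m\setminus\{v\}\Big)\ge c\,s_{m,n}^2 .
\]
\end{prop}

\begin{proof}
For $j\ge m+n_1$ we have $2^{-j}<r_v$, so we may define
\[
f=\sum_{j=m+n_1}^{n-n_1}2^{2j(1-H)}f_{v,j}.
\]
By \eqref{d1}, $\ell_{v,n}(f)\ge cs_{m,n}^2$. For $v'\in\Lambda_m\setminus\{v\}$ the function $f$ vanishes on $F_{v'}$, so $\ell_{v',n}(f)=0$.

The summands of $f$ are almost orthogonal. Indeed, for $j\le j'$, \eqref{d2} and the identity $(1+\alpha)d_w=2H+d_H$ give
\[
|\langle f_{v,j},f_{v,j'}\rangle_*|\le\|(1-L)^{1+\alpha}f_{v,j}\|_\mu\,\|f_{v,j'}\|_\mu\le C2^{(j+j')(H-1)}2^{-(j'-j)(H+d_H/2)}.
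\]
Consequently
\[
\|f\|_*^2\le C\sum_{j,j'=m}^n2^{j(1-H)}2^{j'(1-H)}2^{-|j-j'|(H+d_H/2)}\le Cs_{m,n}^2 .
\]
The conditional variance is the minimum of $\Var\ell(u(t))$ over all functionals of the form $\ell=\ell_{v,n}-\sum_{v'\ne v}c_{v'}\ell_{v',n}$. Each of these satisfies $\ell(f)\ge cs_{m,n}^2$, so Lemma \ref{CM} completes the proof.
\end{proof}

\section{H\"older regularity}\label{sec:holder}

\subsection{Upper estimate}

The bound \eqref{dudley} has a superfluous logarithm in space when $H>1$. The following estimate removes it, and will also be used for the pointwise exponents.

\begin{prop}\label{approx}
Let $T>0$ and $0<\beta<H\wedge d_w$. Then almost surely
\[
\sup_{t\le T}\|u(t)-P_mu(t)\|_\infty\le J2^{-m\beta}\qquad\text{for all }m\ge0 .
\]
If $H>1$, then $\sup_{t\le T}\Lip(u(t))<\infty$ almost surely.
\end{prop}

\begin{proof}
Choose $\beta'\in(\beta,H\wedge d_w)$. By \eqref{b3} and \eqref{coef},
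\[
\Var\big(u(t,x)-P_mu(t)(x)\big)\le C\sum_n2^{-2nH}\big(1\wedge2^{(n-m)d_w}\big)^2\le C2^{-2m\beta'}.
\]
So this Gaussian variable exceeds $2^{-m\beta}$ in absolute value with probability at most $2\exp(-c2^{2m(\beta'-\beta)})$.

Fix a large integer $K$. There are only exponentially many pairs $(t,x)$ with $t\in2^{-Km}\mathbb Z\cap[0,T]$ and $x\in V_{m+1}$. By the Borel--Cantelli lemma, $|u(t,x)-P_mu(t)(x)|\le J2^{-m\beta}$ for all such pairs and all $m$. By \eqref{dudley}, moving $t$ by at most $2^{-Km}$ changes $u(t)-P_mu(t)$ by at most $J\omega_1(2^{-Km})$ in the supremum norm. This is $o(2^{-m\beta})$ if $K$ is large. Hence, for all $t\le T$,
\[
\|P_{m+1}u(t)-P_mu(t)\|_\infty=\max_{V_{m+1}}|u(t)-P_mu(t)|\le J2^{-m\beta}.
\]
Summing over the levels from $m$ onwards proves the first claim.

If $H>1$ we may take $\beta>1$, since $d_w\ge2$. Lemma \ref{interp} gives $\Lip(P_{m+1}u(t)-P_mu(t))\le J2^{m(1-\beta)}$, which is summable, and $\Lip(P_0u(t))\le C\|u(t)\|_\infty$.
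\end{proof}

\subsection{Temporal estimate}

Both lower bounds use the following elementary fact. Its failure probability is small enough to allow union bounds over fine grids.

\begin{lem}\label{gauss}
Let $(Y_1,\dots,Y_\Ncal)$ be a Gaussian vector with $\Var(Y_i\mid Y_1,\dots,Y_{i-1})\ge s^2>0$ for every $i$. If $\Ncal$ exceeds an absolute constant, then
\[
\Pbb\Big[\max_i|Y_i|\le s\sqrt{\log\Ncal}\Big]\le\exp(-\Ncal^{1/3}).
\]
\end{lem}

\begin{proof}
Let $Z$ be a standard Gaussian variable. A Gaussian variable with any mean and with variance at least $s^2$ lies in $[-sy,sy]$ with probability at most $\Pbb[|Z|\le y]$. By successive conditioning, the probability in question is at most $\Pbb[|Z|\le\sqrt{\log\Ncal}]^\Ncal$. Finally, $\Pbb[|Z|>\sqrt{\log\Ncal}]\ge\Ncal^{-2/3}$ for large $\Ncal$.
\end{proof}

\begin{prop}\label{timelow}
Fix $T>0$, $\epsilon\in(0,1)$ and a compact set $A\subseteq F^{(b)}$. There is $c>0$ such that almost surely the following holds for all large $n$. For every $x\in A$ and every interval $Q\subseteq[0,T]$ of length at least $2^{-(1-\epsilon)n}$, there is $t$ with $[t,t+2^{-n}]\subseteq Q$ and
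\[
|u(t+2^{-n},x)-u(t,x)|\ge c\,\omega_1(2^{-n}).
\]
\end{prop}

\begin{proof}
Put $h=2^{-n}$. Given the noise up to time $t$, the increment $u(t+h,x)-u(t,x)$ has conditional variance $\Ebb[u(h,x)^2]$. By \eqref{coef} and \eqref{b4}, there is $n_0$ such that for all $x\in A$,
\[
\Ebb[u(h,x)^2]\ge c\sum_{j\ge n_0}2^{-2jH}\big(1\wedge2^{jd_w}h\big)\ge c\,\sigma_1(h)^2 .
\]
Each interval $Q$ as in the statement contains $\Ncal=\lfloor2^{\epsilon n}\rfloor-1$ consecutive intervals of the form $[ih,(i+1)h]$. Fix $x$ and the first index $i$. By Lemma \ref{gauss} and \eqref{sigom}, one of the corresponding $\Ncal$ increments exceeds $c\,\omega_1(h)$ in absolute value, except with probability at most $\exp(-\Ncal^{1/3})$.

Take a union bound over the first index, and over $x$ in a $2^{-Kn}$-net of $A$ with at most $C2^{Knd_H}$ points. The Borel--Cantelli lemma gives the claim for the points of the net. If $K(H\wedge1)>\frac12$, then by \eqref{dudley} replacing $x\in A$ by the nearest point of the net changes each increment by $o(\omega_1(h))$, uniformly.
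\end{proof}

\subsection{Spatial estimate}

\begin{prop}\label{spacelow}
Fix $0<t_0<T$ and $\epsilon\in(0,1)$. There is $c>0$ such that almost surely the following holds for all large $n$. Whenever $t\in[t_0,T]$, $w\in\Lambda_l$ and $l+\epsilon n\le m\le n-2n_1$, there is $v\in\Lambda_m$ extending $w$ with
\[
|\ell_{v,n}(u(t))|\ge c\sqrt n\,s_{m,n}.
\]
\end{prop}

\begin{proof}
Comparing measures of cells shows that $w$ has $\Ncal\ge c2^{(m-l)d_H}\ge c2^{\epsilon nd_H}$ extensions in $\Lambda_m$. By Proposition \ref{slnd} and Lemma \ref{gauss}, for fixed $t,l,m,w$ the claim fails with probability at most $\exp(-c2^{\epsilon nd_H/3})$.

There are only exponentially many choices of $l,m,w$ and of $t$ in a grid of mesh $2^{-Kn}$ in $[t_0,T]$. So the Borel--Cantelli lemma gives the claim for all grid times. By \eqref{cur1} and \eqref{dudley}, moving $t$ to the grid changes $\ell_{v,n}(u(t))$ by at most $J2^n\omega_1(2^{-Kn})$. For large $K$ this is $o(2^{n(1-H)})$, whereas $s_{m,n}\ge2^{n(1-H)}$.
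\end{proof}

\subsection{H\"older regularity of solution}

\begin{proof}[Proof of Theorem \ref{main}]
The existence criterion is Theorem \ref{exist}. Part (1) follows from \eqref{dudley} and \eqref{sigom} if $H\le1$. If $H>1$, use \eqref{dudley} for the time increment and Proposition \ref{approx} for the space increment.

We now work on the almost sure event on which Propositions \ref{approx}, \ref{timelow} and \ref{spacelow} hold for all rational values of their parameters and for a sequence of compact sets exhausting $F^{(b)}$. Each $\omega_i$ changes by at most a constant factor when its argument does, so it is enough to prove lower bounds along geometric sequences. Part (2) is then immediate from Proposition \ref{timelow}.

For (3), fix $t>0$ and a cell $F_w\subseteq U$ with $w\in\Lambda_l$. Suppose first that $H\le1$. Apply Proposition \ref{spacelow} with $\epsilon=\frac14$ and $m=\lfloor n/2\rfloor$. Then $s_{m,n}\asymp2^{n(1-H)}$ if $H<1$, and $s_{m,n}\asymp\sqrt n$ if $H=1$. By \eqref{cur1}, for every large $n$ there is an $n$-cell inside $U$ on which the oscillation of $u(t)$ is at least
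\[
c2^{-n}\sqrt n\,s_{m,n}\asymp\omega_2(2^{-n}),
\]
as required.

Now suppose that $H>1$. Choose rationals $\beta\in(1,H\wedge d_w)$ and $\epsilon\in(0,\frac14)$ with $2\epsilon(H-1)<\beta-1$, and let $m=\lceil2\epsilon n\rceil$. For large $n$, Proposition \ref{spacelow} provides $v\in\Lambda_m$ extending $w$ with
\[
|\ell_{v,n}(u(t))|\ge c2^{-2\epsilon n(H-1)}.
\]
On the other hand, \eqref{cur2} and Proposition \ref{approx} give
\[
\sup_{n'\ge n}|\ell_{v,n'}(u(t))-\ell_{v,n}(u(t))|\le J2^{-n(\beta-1)}.
\]
Fix one $n$ so large that the second bound is less than half of the first. For the corresponding $v$ we obtain $\inf_{n'\ge n}|\ell_{v,n'}(u(t))|>0$. By \eqref{cur1}, for each $n'\ge n$ there is an $n'$-cell inside $U$ on which the oscillation of $u(t)$ is at least a fixed positive multiple of $2^{-n'}$. This proves (3).

Finally let $H\le1$, so that also $\theta\le1$. The limit in \eqref{limit} exists by monotonicity, and it lies in $(0,\infty)$ by (1) and (2). Each term of \eqref{series} is Lipschitz in space, by Lemma \ref{interp}, and has L\'evy's modulus $(h\Lg(h))^{1/2}$ in time. These moduli are $o(\omega_2)$ and $o(\omega_1)$ respectively. So the limit is unchanged when finitely many terms are removed. Since the processes $X^k$ are independent, Kolmogorov's zero--one law shows that the limit is almost surely constant.
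\end{proof}

\begin{rem}
At a fixed time, the spatial arguments use only that the coefficients of $u(t)$ are independent centred Gaussian variables with variances comparable to $(1+\lambda_k)^{-1-\alpha}$. So $\omega_2$ is also the exact modulus of the fractional Gaussian field obtained by applying $(-L_D)^{-s}$ to spatial white noise, where $2s=1+\alpha$. On the gasket, this lowers the critical factor $|\log r|^{3/2}$ of \cite{BC} to $|\log r|$ and removes the logarithm above criticality. It also shows that no further improvement is possible.
\end{rem}

\section{Pointwise exponents}\label{sec:pointwise}

We first show that, at a given point, the solution is no more regular than any function in $\Dcal(L^q)$.

\begin{lem}\label{compare}
For $t>0$, $x\in F$ and $f\in\Dcal(L^q)$, almost surely $\hf(u(t),x)\le\hf(f,x)$.
\end{lem}

\begin{proof}
We may assume that $f$ is not constant near $x$. Choose $y_n\in B(x,2^{-n})$ with $|f(y_n)-f(x)|\ge\frac13\osc_{B(x,2^{-n})}f$. By Lemma \ref{CM},
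\[
\Pbb\big[|u(t,y_n)-u(t,x)|\le n^{-2}|f(y_n)-f(x)|\big]\le Cn^{-2}.
\]
The claim follows from the Borel--Cantelli lemma.
\end{proof}

The next two lemmas are deterministic. In both, $\nu$ is a self-similar measure and $\xi$ is the random address that defines it. Note that $\nu(F^0)=0$, because the points of $F^0$ have only finitely many addresses.

\begin{lem}\label{rough}
For $\nu$-almost every $x$ there are $f_1,f_2\in\Dcal(L^q)$ with $\hf(f_1,x)\le d_w$ and $\hf(f_2,x)\le\gamma_\nu$.
\end{lem}

\begin{proof}
Let $x\notin F^0$. By \eqref{b4} there is $k$ with $\lambda_k>0$ and $\phi_k(x)\ne0$. Let $n$ be large and let $z\in V_n$ lie in an $n$-cell containing $x$. Then $e_{z,n}\in\Dcal_0$, and by \eqref{harm} and the continuity of $\phi_k$,
\[
c2^{-nd_H}\le\lambda_k|\langle\phi_k,e_{z,n}\rangle_\mu|=|\Ecal(\phi_k,e_{z,n})|\le C2^n\osc_{B(x,C2^{-n})}\phi_k .
\]
So we can take $f_1=\phi_k$.

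Suppose also that $x$ has an address $\xi$ satisfying \eqref{gamma}. We have $a_w\le\sum_{p\in F^0}\osc_{F_w}e_{p,0}$ and $F_{\xi|n}\subseteq B(x,Cr_{\xi|n})$. Hence one of the harmonic functions $g=e_{p,0}$ satisfies $\hf(g,x)\le\gamma_\nu$. It remains to modify $g$ away from $x$ so that it belongs to $\Dcal(L^q)$.

Let $A$ be the union of the $m$-cells that meet $F^0$, with $m$ so large that $x\notin A$. The function $g_0=g-e_{p,m}$ lies in $\Dcal_0$ and equals $g$ outside $A$. There are numbers $c_z$ such that
\[
\Ecal(g_0,f)=\sum_{z\in V_m\cap A}c_zf(z),\qquad f\in\Dcal .
\]
For each such $z$ choose $w(z)\in\Lambda_m$ with $z\in F_{w(z)}\subseteq A$, and put $f_2=g_0+\sum_zc_z\Phi_{w(z),z}$. By \eqref{src} the point masses cancel, so $f_2\in\Tcal_{q+1}$. Also $f_2=g$ outside the closed set $A$, so $\hf(f_2,x)=\hf(g,x)$.
\end{proof}

\begin{lem}\label{smooth}
Let $\beta>0$. For $\nu$-almost every $x$ the following holds: every $f\in C(F)$ with $\sup_n2^{n\beta}\|f-P_nf\|_\infty<\infty$ satisfies $\hf(f,x)\ge\beta\wedge\gamma_\nu$.
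\end{lem}

\begin{proof}
Fix a rational $\gamma$ with $0<\gamma<\beta\wedge\gamma_\nu$. For $0\le j\le l$ let $Y_{j,l}=a_wr_w^{-\gamma}$, where $w=\xi_{j+1}\ldots\xi_l$. By \eqref{gamma} there is $l_0$ with $\Ebb\log Y_{0,l_0}<0$. Since $Y_{0,l_0}$ takes finitely many values, there is $\eta>0$ with $\Ebb[Y_{0,l_0}^\eta]\le1$. Splitting $w$ into independent blocks of length $l_0$ and using submultiplicativity, we get $\Ebb[Y_{j,l}^\eta]\le C$ for all $j\le l$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\xi$,
\begin{equation}\label{Y}
Y_{j,l}\le C(1+l)^{3/\eta}\qquad\text{for all }0\le j\le l .
\end{equation}
Here and in the rest of the proof, constants may depend on $\xi$ and $f$.

Let $w^n$ be the prefix of $\xi$ in $\Lambda_n$, whose length is at most $Cn$. For $j\le n$ write $w^n=w^jw^{j,n}$. Decompose
\[
f=P_0f+\sum_{j=1}^n(P_jf-P_{j-1}f)+(f-P_nf).
\]
The function $P_jf-P_{j-1}f$ is harmonic on $F_{w^j}$ and bounded by $C2^{-j\beta}$. Therefore, by \eqref{Y},
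\[
\osc_{F_{w^n}}f\le C\sum_{j=0}^n2^{-j\beta}a_{w^{j,n}}\le C(1+n)^{3/\eta}\sum_{j=0}^n2^{-j\beta}2^{-(n-j)\gamma}\le C(1+n)^{3/\eta}2^{-n\gamma}.
\]
It follows that $\osc_{F_{\xi|l}}f\le r_{\xi|l}^{\gamma-o(1)}$ as $l\to\infty$.

It remains to pass from cells to balls. As in the proof of \eqref{b4}, there are a word $v_0$ and a function $e\in\Dcal_0$ with $e=1$ on $F_{v_0}$. Let $l_1<l_2<\cdots$ be the integers $l$ for which $(\xi|l)v_0$ is a prefix of $\xi$. By the ergodic theorem this sequence is almost surely infinite, with $l_{i+1}/l_i\to1$.

For $w=\xi|l_i$, the function $e^w$ equals $1$ at the point $x$ with address $\xi$. It vanishes outside $F_w$ and has energy $r_w^{-1}\Ecal(e,e)$. So \eqref{res} gives $B(x,cr_w)\subseteq F_w$. Since $\log r_{\xi|l_{i+1}}/\log r_{\xi|l_i}\to1$, we conclude that $\hf(f,x)\ge\gamma$. Now let $\gamma$ increase to $\beta\wedge\gamma_\nu$. The exceptional set of addresses does not depend on $f$.
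\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) The lower bounds on both exponents follow from Theorem \ref{main}(1). Applying Proposition \ref{timelow} to an interval of length $2^{-(1-\epsilon)n}$ containing $t$ gives
\[
\hf(u(\cdot,x),t)\le\frac{\theta\wedge1}{2(1-\epsilon)}.
\]
Next apply Proposition \ref{spacelow} with $\epsilon<\frac12$, $l=\lfloor(1-2\epsilon)n\rfloor$ and $m=n-2n_1$. By \eqref{cur1}, for large $n$ the oscillation of $u(t)$ on every $l$-cell is at least $c2^{-nH}$. So $\hf(u(t),x)\le H/(1-2\epsilon)$ for all $x$. Let $\epsilon$ decrease to $0$ along the rationals.

(2) There are countably many junctions, so we may fix one, say $z\in F_{vi}\cap F_{vi'}$. The choice of junctions in Section \ref{sec:currents} was arbitrary, so we may assume that $z$ is the one chosen for $v$. For any $j$ with $2^{-j}<r_v$, \eqref{d1} and \eqref{cur1} give $\hf(f_{v,j},z)\le1$. By Lemma \ref{compare}, almost surely $\hf(u(t),z)\le1$. Together with (1) this proves (2).

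(3) Proposition \ref{approx} and Lemma \ref{smooth}, with $\beta$ increasing to $H\wedge d_w$ along a sequence, show that almost surely $\hf(u(t),x)\ge\min\{H,d_w,\gamma_\nu\}$ for $\nu$-almost every $x$. Conversely, by (1) and Lemmas \ref{compare} and \ref{rough}, for $\nu$-almost every $x$ the reverse inequality holds almost surely. The exponent is jointly measurable in $x$ and the sample point, so Fubini's theorem gives the formula.

Finally, for harmonic $g$, \eqref{res} gives $(\osc_{F_w}g)^2\le Cr_w\Ecal_w(g,g)$. Sum this over the words $w$ of length $n$ and over $g=e_{p,0}$, $p\in F^0$, to obtain $\sum_wr_w^{-1}a_w^2\le C$. When $\nu=\mu$ this says that
\[
\Ebb\big[a_{\xi|n}^2\,r_{\xi|n}^{-d_w}\big]\le C .
\]
Jensen's inequality and \eqref{gamma} now give $\gamma_\mu\ge d_w/2$.
\end{proof}

\end{document}
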